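# Optimal Rate Loss of the Two-Receiver MISO Broadcast Channel with Finite Rate Feedback: Rate-Splitting with Sawtooth Codebooks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Wu and Clerckx bounded the sum rate that Rate-Splitting (RS) loses, relative to Zero-Forcing Beamforming (ZFBF) with perfect transmitter channel knowledge, when two receivers quantize their $M$-dimensional channels with $B$ bits each. At Signal-to-Noise-Ratio (SNR) $P$, their bound is $\log P-\frac{B}{M-1}+O(1)$. Firstly, we determine the smallest loss attainable by any coding scheme, to within a constant that depends only on $M$, simultaneously for all $P$ and $B$. For $B\ge1$, Gaussian RS is optimal to within a constant exactly when $B\ge (M-1)\log\log P-O(1)$. Below this threshold, a non-Gaussian private codebook does better. Secondly, we characterize the whole capacity region for every periodic pattern of receiver-specific feedback rates. The gap is constant once the two rates add up to $2(M-1)\log\log\log P$. Finally, we optimize over all channel feedback schemes of average rate $B$. For $\log\log\log P\le B\le\frac13\log P$, the optimal sum rate is $\log P+B+\frac12\log\log P+O(1)$.

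## I. Introduction

In the Multiple-Input-Single-Output (MISO) Broadcast Channel, imperfect channel state information at the transmitter (CSIT) leaves residual interference after ZFBF. With a fixed number of feedback bits, the sum rate of ZFBF therefore saturates [2]. RS avoids the saturation by adding a message that both receivers decode [3]. A space-time variant exploits alternating CSIT qualities [4], [5].

Hao, Wu and Clerckx [1] analyzed these two schemes, RS-S and RS-ST, under Random Vector Quantization (RVQ). Their main result [1, Proposition 1] bounds the loss of RS-S relative to ZFBF with perfect CSIT. After the power split is optimized, it reads
$$\Delta R\le\Big(\log P-\tfrac{B}{M-1}\Big)^++O(1).\tag{1}$$
The derivation approximates the distribution of the common message's signal-to-interference ratio, and no converse is given.

On the converse side, Davoodi and Jafar [6] proved that RS attains the optimal sum Degrees-of-Freedom (DoF). Their aligned-images argument leaves a remainder of order $\log\log P$. The DoF results were extended to regions and to parallel channels in [7], [8]. With perfect CSIT, RS is known to achieve the two-user capacity region to within a constant [9]. These works do not decide whether (1) can be improved by an unbounded amount.

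Write $L=\log P$, $\ell(x)=\log(1+x)$ and $b=\min\{\frac B{M-1},L\}$. Table I summarizes our results.

**Table I.** Sum rates up to an additive constant. The number $\omega_B$ is defined in (8).

| Feedback | Gaussian RS | Sum capacity |
|---|---|---|
| Equal, all $B$ and $P$ | $L+b$ | $L+\max\{b,\frac12(b+\omega_B\ell(L-b))\}$ |
| Alternating, $b_\alpha\le b_\beta$, $b_\alpha+b_\beta\ge2\log\ell(L)$ | $L+\frac12(b_\alpha+b_\beta)$ | $L+\frac12[b_\beta+\max\{b_\alpha,\ell(L-b_\beta)\}]$ |
| Static, $b_k=\alpha_kL$, fixed $\alpha_2<\alpha_1\le1$ | $L+b_2$ | $L+b_2+\log L$ |
| Best scheme of rate $B$, $\log\ell(L)\le B\le L/3$ | | $L+B+\frac12\log L$ |

The contributions are as follows.

- We replace (1) by a two-sided estimate that is uniform in $P$ and $B$ and uses no distributional approximation (Proposition 1). It locates the feedback rate at which Gaussian RS becomes optimal.
- We give the capacity region for arbitrary receiver-specific feedback rates (Proposition 2).
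- We show that, in the range of the last row of Table I, no channel feedback scheme beats maximally alternating RVQ on two antennas by more than a constant (Proposition 3).

All converses follow from one inequality, Lemma 4. It expands the probability of correct decoding over a sequence of increasing noise levels.

Several ingredients are borrowed. Our codebook is a complex, vector-valued version of the sawtooth formula that Bishop [10] uses to construct a Besicovitch set. Such sets with logarithmic compression go back at least to Keich [11]. The averaging step of the converse is a form of Kaufman's energy method [12], and its pair count plays the role of the aligned image sets of [6]. Alternating the private stream beneath a common message is the randomized time division of [13].

Section II sets up the model and the scheme. Sections III and IV treat equal and receiver-specific feedback qualities. Section V compares RVQ with arbitrary feedback, and Section VI concludes. The main proofs are in the Appendix.

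*Notations:* Logarithms are in base 2, and $\mathsf h(\cdot)$ is differential entropy. We write $(\cdot)^*$ for the conjugate and $\angle(\mathbf v,\mathbf w)=\arccos\frac{|\mathbf v^H\mathbf w|}{\|\mathbf v\|\|\mathbf w\|}$. The index $j$ always denotes the receiver other than $k$. The constant $C$, and those implied by $O(\cdot)$ and $\lesssim$, depend only on $M$ unless stated otherwise.

## II. System Model

The transmitter has $M\ge2$ antennas. In channel use $t$, receiver $k$ (Rx$k$) observes
$$y_{kt}=\mathbf h_{kt}^H\mathbf s_t+\xi_{kt},\qquad k=1,2.$$
All channel entries and noises are independent $\mathcal{CN}(0,1)$ variables. The input satisfies $\frac1n\sum_t\mathbb E\|\mathbf s_t\|^2\le P$ with $P\ge2$. The two messages are independent and uniform on sets $\mathcal W_1,\mathcal W_2$.

Each receiver knows its own channel. All terminals know the feedback and share common randomness. Our schemes use only the current feedback, while our converses allow the transmitter to know all of it in advance. The capacity region is $\mathcal C$ and the sum capacity is $C_\Sigma$.

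### A. Random Vector Quantization

In use $t$, Rx$k$ has a fresh codebook of $2^{B_{kt}}$ independent isotropic unit vectors. It reports the codeword $\hat{\mathbf h}_{kt}$ closest in angle to $\mathbf h_{kt}$. Its *feedback quality* is
$$b_{kt}=\min\{B_{kt}/(M-1),\,L\}.$$
Let $F_t$ collect the codebooks, the reports and the common randomness of use $t$. We drop $t$ when possible.

The *cell* $\mathcal S_k$ is the set of channels quantized to $\hat{\mathbf h}_k$, and $|\mathcal S_k|$ is its probability. Given $F$, the channel $\mathbf h_k$ has density $p_k=p_0\mathbf 1_{\mathcal S_k}/|\mathcal S_k|$, where $p_0$ is the $\mathcal{CN}(0,\mathbf I)$ density.

We use the following bounds from [2], in which $\mathbf w_j$ is an isotropic unit vector in $\hat{\mathbf h}_k^\perp$:
$$\mathbb E\sin^2\angle(\mathbf h_k,\hat{\mathbf h}_k)\le2^{-\frac{B_k}{M-1}},\qquad \mathbb E\frac{|\mathbf h_k^H\mathbf w_j|^2}{\|\mathbf h_k\|^2}\le\frac{2^{-\frac{B_k}{M-1}}}{M-1}.\tag{2}$$

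### B. Rate-Splitting Approach

The input is the sum of a common signal $\mathbf w_cc$ and two private signals. Here $c\sim\mathcal{CN}(0,P)$ and $\mathbf w_c$ is an isotropic unit vector. The private signal for Rx$k$ is a function of $F$ and a symbol $u_k$. The symbols $c,u_1,u_2$ are independent.

By Marton's inner bound with independent auxiliaries [14, Ch. 8], every nonnegative rate pair satisfying
$$R_k\le I(c,u_k;y_k),\qquad R_1+R_2\le I(c,u_k;y_k)+I(u_j;y_j\mid c),\qquad k=1,2,\tag{3}$$
is achievable. The mutual informations are conditioned on $F$ and the channels.

Fix $F$ and the channels. Let $D_k$ be the entropy of the noiseless desired private signal at Rx$k$. Let $N_k$ be the entropy of the other private signal plus noise at Rx$k$. Adding an independent variable does not lower entropy, so in this state
$$I(c,u_k;y_k)\ge\log(P|\mathbf h_k^H\mathbf w_c|^2)-N_k,\qquad I(u_k;y_k\mid c)\ge(D_k-N_k)^+.\tag{4}$$
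Our inputs have power $O(P)$. Scaling them down to power $P$ lowers the signal entropies by $O(1)$ and does not increase $N_k$, so we ignore this scaling.

### C. Sawtooth Codebook

Let $v$ be uniform on a square of side $A$ centered at $0\in\mathbb C$. Divide the square into $4^i$ equal subsquares. Let $Q_i$ be the one containing $v$, and let $r_i$ be $v$ minus the center of $Q_i$.

Given a beam $\mathbf w$ and a *path* $\mathbf p_0=\mathbf 0,\mathbf p_1,\dots,\mathbf p_J$ in $\mathbb C^M$, the *sawtooth signal* is
$$\mathbf wv+\sum_{i=1}^J(\mathbf p_i-\mathbf p_{i-1})\,r_i^*.$$
A receiver with channel $\mathbf h$ sees
$$S=av+\sum_{i=1}^J(z_i-z_{i-1})\,r_i^*,\qquad a=\mathbf h^H\mathbf w,\quad z_i=\mathbf h^H\mathbf p_i.\tag{5}$$
On $Q_i$, this is close to a translate of the real-linear map $v\mapsto av+z_iv^*$, which is singular when $|z_i|=|a|$. We choose the path so that this happens at the unintended receiver but not at the intended one.

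## III. Equal Feedback Qualities

### A. Preliminary Calculations

The lemmas of this subsection also cover unequal qualities.

**Lemma 1.** Under RVQ, the following hold for $k=1,2$.

(a) Let $\mathbf w_1,\mathbf w_2$ be drawn independently and isotropically from the unit spheres of $\hat{\mathbf h}_2^\perp$ and $\hat{\mathbf h}_1^\perp$. Put $\zeta_k=|\mathbf h_k^H\mathbf w_k|/|\mathbf h_k^H\mathbf w_j|$. Then $\mathbf h_k^H\mathbf w_k\sim\mathcal{CN}(0,1)$, and $\zeta_k^2$ has density at most $2^{-b_k}$.

(b) The cell radius $\varrho_k=\sup_{\mathbf h\in\mathcal S_k}\sin\angle(\mathbf h,\hat{\mathbf h}_k)$ satisfies $\mathbb E\varrho_k^{\,m}\lesssim2^{-\frac{mB_k}{2(M-1)}}$ for $1\le m\le4(M-1)$.

(c) Let $q_k$ be the $\mathcal{CN}(0,\boldsymbol\Sigma_k)$ density, where $\boldsymbol\Sigma_k=\hat{\mathbf h}_k\hat{\mathbf h}_k^H+2^{-\frac{B_k}{M-1}}(\mathbf I-\hat{\mathbf h}_k\hat{\mathbf h}_k^H)$. Then $\mathbb E\log\frac{p_k(\mathbf h_k)}{q_k(\mathbf h_k)}\le M\log e$.

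*Proof:* see Appendix A. $\square$

**Lemma 2.** For $S$ in (5), put $\sigma_i=\big||a|-|z_i|\big|$ and $\eta_i=\sum_{m>i}|z_m-z_{m-1}|\,2^{i-m}$.

(a) Let $U\ge V\ge2^J/A$. If some $i$ satisfies $|a|+|z_i|+\eta_i\le U$ and $\sigma_i+\eta_i\le V$, then $\mathsf h(S+\xi)\le\log(A^2UV)+O(1)$.

(b) If $|a|\neq|z_J|$, then
$$\mathsf h(S)\ge\log\big(A^2\big||a|^2-|z_J|^2\big|\big)-16\sum_{i<J}\min\{1,\eta_i/\sigma_i\}.$$

*Proof:* see Appendix B. $\square$

For qualities $(b_1,b_2)$, a *mode* is a pair $x=(x_1,x_2)$ with $0\le x_k\le L-b_k$ and $x_1x_2=0$. Roughly, $2^{x_k}$ is the interference power left at Rx$k$. Define
$$G_k(x)=(b_k-x_j)^++\ell(x_k).$$
Since $\ell(x)\le x+1$, every mode satisfies
$$G_1(x)+G_2(x)\le\max\{b_1+b_2,\ b_1+\ell(L-b_1),\ b_2+\ell(L-b_2)\}+1.\tag{6}$$

**Lemma 3.** For every mode $x$, there are private signals such that, for $k=1,2$,
$$I(c,u_k;y_k)\ge L-x_k-\Delta_x,\qquad I(c,u_k;y_k)+I(u_j;y_j\mid c)\ge L+G_k(x)-\Delta_x,$$
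where $\Delta_x=O\big(1+2^{-(b_1+b_2)/2}\ell(x_1+x_2)\big)$.

*Proof:* see Appendix C. $\square$

The next lemma is the matching converse. It concerns a fixed code after the feedback has been fixed.

**Lemma 4.** Let $\mathcal T\subseteq\{1,\dots,n\}$. Let $\mathcal G_0\subseteq\mathcal W_1\times\mathcal W_2$ be a nonempty set of message pairs whose codewords $(\mathbf s_t(w))_{t\in\mathcal T}$ have energy at most $4nP$. For $k=1,2$, let $(\mathbf h_{kt})_{t\in\mathcal T}$ have any law that is independent of the message and the noise. Suppose that there is a set $\mathcal H_k$ of channel sequences with the following properties.

1. On $\mathcal H_k$, we have $\sum_t\|\mathbf h_{kt}\|^2\le2Mn$, and the channel density is at most $2^{nc_k}\prod_tq_{kt}$. Here $q_{kt}$ is a $\mathcal{CN}(0,\boldsymbol\Sigma_{kt})$ density with $\boldsymbol\Sigma_{kt}\succeq2^{-\beta_{kt}}\mathbf I$ and $\beta_{kt}\ge0$.
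2. For every $w\in\mathcal G_0$, with probability at least $\frac12$, the channel lies in $\mathcal H_k$, the noise energy is at most $2n$, and Rx$k$ decodes $w_k$.

Put $b_{kt}=\min\{\beta_{kt},L\}$. For nonnegative weights $\lambda_1,\lambda_2,\mu_1,\mu_2$ with sum 1, let $\Phi_t$ be the maximum of $\sum_k(\mu_kG_k(x)-\lambda_kx_k)$ over the modes for $(b_{1t},b_{2t})$. Then
$$\log|\mathcal G_0|-\sum_k\lambda_k\log|\mathcal W_j|\le\sum_{t\in\mathcal T}(L+\Phi_t)+n\sum_k\mu_kc_k+O(n).\tag{7}$$

*Proof:* see Appendix D. $\square$

### B. Sum Rate Loss

Let both receivers use $B$ bits in every channel use. Let $\omega$ be the total variation distance between $p_1$ and $p_2$, and let $\omega_B$ be its mean:
$$\omega=1-\frac{|\mathcal S_1\cap\mathcal S_2|}{\max\{|\mathcal S_1|,|\mathcal S_2|\}},\qquad \omega_B=\mathbb E\,\omega.\tag{8}$$
We have $\omega_0=0$, $\omega_1=\frac12$, and $\omega_B>0$ for all $B\ge1$. Appendix E shows that $1-\omega_B\lesssim2^{-B}$.

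The benchmark of [1], ZFBF with perfect CSIT, has sum rate $2L+O(1)$. Let $\Delta R^\star$ be this rate minus $C_\Sigma$. It is the least loss over all schemes.

**Proposition 1.** For all $P\ge2$ and all integers $B\ge0$,
$$C_\Sigma=L+\max\Big\{b,\ \frac{b+\omega_B\,\ell(L-b)}2\Big\}+O(1).$$
Equivalently,
$$\Delta R^\star=L-b-\tfrac12\big[\omega_B\,\ell(L-b)-b\big]^++O(1).\tag{9}$$

*Proof:* see Appendix E. $\square$

**Remark 1 (Limit of Gaussian codebooks).** The improvement over (1) cannot come from a better analysis of RS-S. Suppose that the private signals are Gaussian, with power $P_1$, on the beams of Lemma 1(a). The common and private rates decoded by Rx2 then total at most $L-\mathbb E\log(1+P_1|\mathbf h_2^H\mathbf w_1|^2)+O(1)$. The private rate of Rx1 is at most $\log(1+P_1)+O(1)$.

The union bound $\Pr(\sin^2\angle(\mathbf h_2,\hat{\mathbf h}_2)\le u)\le2^{B_2}u^{M-1}$ gives $\mathbb E\log|\mathbf h_2^H\mathbf w_1|^2\ge-\frac{B_2}{M-1}-O(1)$. By Jensen's inequality, the sum rate is at most $L+b_2+O(1)$ for every power split.

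**Remark 2 (Threshold).** By (9) and Remark 1, for $B\ge1$, RS-S stays within a constant of capacity if and only if $B\ge(M-1)\log\log P-O(1)$. Between $B=\log\log\log P$ and this threshold, the capacity is $L+\frac b2+\frac12\log L+O(1)$. Each feedback bit is then worth $\frac1{2(M-1)}$ bits of sum rate, half its value above the threshold.

### C. The Optimal Scaling Law of $B$

**Corollary 1.** There is a constant $C$ such that, for $C\le\log\delta\le L-\ell(L)$, the least $B$ with $\Delta R^\star\le\log\delta$ is $(M-1)(L-\log\delta)+O(1)$.

*Proof:* Sufficiency follows from $\Delta R^\star\le L-b+O(1)$. For necessity, (9) gives $\max\{b,\frac12(b+\ell(L))\}\ge L-\log\delta-O(1)$. Since $L-\log\delta\ge\ell(L)$, either alternative forces $b\ge L-\log\delta-O(1)$. $\square$

Hence no coding scheme improves the RVQ scaling law of [1, Proposition 2] by more than a constant number of bits in this range.

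## IV. Receiver-Specific Feedback Qualities

### A. Capacity Region

Let the feedback rates $(B_{1t},B_{2t})$ have period $T$. Choose a probability distribution on modes for each of the $T$ uses. Let $\langle\cdot\rangle$ denote the average over the period and over these distributions.

Let $\mathcal R$ be the set of nonnegative rate pairs that satisfy, for some such choice,
$$R_k\le L-\langle x_k\rangle,\qquad R_1+R_2\le L+\big\langle(b_k-x_j)^++\ell(x_k)\big\rangle,\qquad k=1,2.\tag{10}$$

**Proposition 2.** There is a constant $C$ such that the following hold for every $P\ge2$ and every periodic pattern, with $\Delta=C\big(1+\langle2^{-(b_1+b_2)/2}\rangle\,\ell(L)\big)$.

(a) If $(R_1,R_2)\in\mathcal C$, then $((R_1-C)^+,(R_2-C)^+)\in\mathcal R$.

(b) If $(R_1,R_2)\in\mathcal R$, then $((R_1-\Delta)^+,(R_2-\Delta)^+)\in\mathcal C$.

In particular, the gap is constant whenever $b_{1t}+b_{2t}\ge2\log\ell(L)$ for all $t$.

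*Proof:* see Appendix F. $\square$

Some extra term in $\Delta$ is unavoidable. With no feedback, $\mathcal R$ exceeds the sum capacity by $\frac12\ell(L)-O(1)$.

### B. Alternating and Static Qualities

**Corollary 2.** If the qualities alternate between $(b_\beta,b_\alpha)$ and $(b_\alpha,b_\beta)$, with $b_\alpha\le b_\beta$, then
$$C_\Sigma=L+\tfrac12\big[b_\beta+\max\{b_\alpha,\ell(L-b_\beta)\}\big]+O(\Delta).$$

*Proof:* For the upper bound, average the two sum constraints in (10) and apply (6). Note that $b_\alpha+\ell(L-b_\alpha)\le b_\beta+\ell(L-b_\beta)+1$.

For the lower bound, the mode $(0,0)$ gives $L+\frac12(b_\alpha+b_\beta)$. Alternatively, take $x_k=\frac12(L-b_\beta)$ whenever Rx$k$ has quality $b_\beta$. Both sum constraints are then at least $L+\frac12[b_\beta+\ell(L-b_\beta)]-1$. The individual constraints add up to $L+\frac12(b_\beta+L)$, which is at least as large. $\square$

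**Remark 3 (Benefit of alternation).** In [1], RS-ST recovers the performance of equal feedback at the same average rate. Corollary 2 shows that alternation can do better. For $b_\alpha=0$ and $b_\beta=L/2$, it gains $\frac12\log\log P-O(1)$ bits over equal qualities $L/4$.

**Corollary 3.** For static qualities $b_1\ge b_2$,
$$L+b_2+\ell(b_1-b_2)-O(\Delta)\le C_\Sigma\le L+b_2+\ell(L-b_2)+O(1).$$

*Proof:* Use $G_2\le b_2+\ell(L-b_2)$ for the upper bound and the mode $(0,\frac12(b_1-b_2))$ for the lower bound. $\square$

Thus, for $b_k=\alpha_kL$ with $0\le\alpha_2<\alpha_1\le1$, the sum capacity is $(1+\alpha_2)\log P+\log\log P+O(1)$. Here the constant also depends on $\alpha_1$ and $\alpha_2$. By Proposition 1, the term $\log\log P$ disappears when $\alpha_1=\alpha_2>0$.

## V. Comparison with Arbitrary Feedback

We now drop RVQ. For each block of $n$ uses, each receiver sends one of at most $2^{nB}$ messages. The message may be any function of its entire channel sequence and the common randomness, and it is delivered before the block starts. Let $C^\star_\Sigma$ be the best sum rate over all such feedback schemes and all codes.

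**Proposition 3.** For every $B\ge0$,
$$C^\star_\Sigma\le L+B+\tfrac12\ell(L)+O(1).$$
If $2B$ is an integer and $2B\le L$, then
$$C^\star_\Sigma\ge L+B+\tfrac12\ell(L-2B)-O\big(1+2^{-B}\ell(L)\big).$$
Consequently, $C^\star_\Sigma=\log P+B+\frac12\log\log P+O(1)$ for $\log\ell(L)\le B\le L/3$.

*Proof:* see Appendix G. $\square$

The lower bound uses two antennas and lets the receivers take turns in sending $2B$ RVQ bits. It needs neither block quantization nor advance knowledge of the channel.

## VI. Conclusion

For equal RVQ feedback, we have found the optimal sum rate loss to within a constant for all SNRs and feedback rates. The same two bounds give the capacity region under receiver-specific feedback, and the best use of a given feedback budget. The constants are not optimized. The gains over Gaussian RS are doubly logarithmic, and we make no claim about their size at practical SNR.

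Two constant-gap questions remain open here. One is the full region when $b_1+b_2$ is well below $2\log\ell(L)$. The other is the value of $C_\Sigma^\star$ when $B$ is very small or is near or above $L/2$.

## Appendix

### A. Proof of Lemma 1

(a) The vector $\mathbf w_k$ is isotropic in $\mathbb C^M$ and independent of $(\mathbf h_k,\mathbf w_j)$. This gives the first claim. Given $(\mathbf h_k,\mathbf w_j)$, the variable $|\mathbf h_k^H\mathbf w_k|^2/\|\mathbf h_k\|^2$ is beta$(1,M-1)$, with density at most $M-1$. So $\zeta_k^2$ has conditional density at most $(M-1)|\mathbf h_k^H\mathbf w_j|^2/\|\mathbf h_k\|^2$. Average this using (2).

(b) The angle is a geodesic metric on the set of complex lines, and a ball of radius $\alpha$ has probability $\sin^{2(M-1)}\alpha$. By the triangle inequality, a cell contains the geodesic from each of its points to its codeword.

Let $\varrho_*$ be the radius of the cell of the first codeword. If $\varrho_*>u=\sin\alpha$, this cell contains a point at angle exactly $\alpha$ from its codeword. No other codeword lies within angle $\alpha$ of that point.

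Cover the $\alpha$-ball around the first codeword by $O(1)$ balls of radius $\alpha/2$. One of them must then contain no other codeword. Hence
$$\Pr(\varrho_*>u)\lesssim\big(1-(u/2)^{2(M-1)}\big)^{2^{B_k}-1}.$$
Integration gives $\mathbb E\varrho_*^{\,m}\lesssim2^{-\frac{mB_k}{2(M-1)}}$ for $m\le6(M-1)$. The first cell is selected with probability at most $\varrho_*^{2(M-1)}$. Therefore $\mathbb E\varrho_k^{\,m}\le2^{B_k}\,\mathbb E\varrho_*^{\,m+2(M-1)}$, which proves (b).

(c) We have $\mathbb E\log(1/|\mathcal S_k|)\le B_k$, since this is the entropy of the report given the codebook. As $\det\boldsymbol\Sigma_k=2^{-B_k}$,
$$\log\frac{p_0(\mathbf h)}{q_k(\mathbf h)}=-B_k+\big(2^{\frac{B_k}{M-1}}-1\big)\|\mathbf h\|^2\sin^2\angle(\mathbf h,\hat{\mathbf h}_k)\log e.$$
The norm is independent of the angle, so (2) completes the proof. $\square$

### B. Proof of Lemma 2

Put $A_i=A2^{-i}$. On $Q_i$, each $r_m$ with $m\le i$ equals $v$ minus a constant. Also $|r_m|\le A_m$ for all $m$. Hence, on $Q_i$,
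$$S=\text{const}+(av+z_iv^*)+e_i,\qquad|e_i|\le A_i\eta_i.\tag{11}$$
The map $v\mapsto av+z_iv^*$ has singular values $|a|+|z_i|$ and $\sigma_i$.

(a) Given $Q_i$, the signal $S$ lies in a rectangle with sides $2A_iU$ and $2A_iV$. Apply the Gaussian entropy bound along its two axes. This gives
$$\mathsf h(S+\xi)\le H(Q_i)+\log(1+A_iU)+\log(1+A_iV)+O(1).$$
Now use $H(Q_i)=2i$ and $A_iV\ge1$.

(b) Given $Q_J$, the signal is an affine function of $v$. So
$$\mathsf h(S)=\mathsf h(S\mid Q_J)+I(Q_J;S)=\log\big(A^2\big||a|^2-|z_J|^2\big|\big)-\sum_{i<J}H(Q_{i+1}\mid Q_i,S).$$
From $(Q_i,S)$, inverting the linear map in (11) gives an estimate of $v$ with error at most $A_i\eta_i/\sigma_i$. This estimate determines $Q_{i+1}$, unless it lies within that distance of one of the two midlines of $Q_i$.

The exceptional event is determined by $(Q_i,S)$. It forces $v$ to lie within $2A_i\eta_i/\sigma_i$ of a midline, so its probability is at most $8\eta_i/\sigma_i$. Thus $H(Q_{i+1}\mid Q_i,S)\le2\min\{1,8\eta_i/\sigma_i\}$. $\square$

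### C. Proof of Lemma 3

By symmetry, let the mode be $(0,x)$. Put
$$\varepsilon_k=2^{-b_k/2},\qquad A^2=2^{x+b_2}\le P,\qquad J=\lfloor x/4\rfloor.$$
Then $A\varepsilon_2\ge J2^J$. Take the beams of Lemma 1(a).

The private signal of Rx2 is $\mathbf w_2u_2$ with $u_2\sim\mathcal{CN}(0,2^{b_1})$. By (2) and Jensen's inequality, $\mathbb EN_1=O(1)$. Also $\mathbb ED_2\ge b_1-O(1)$.

The private signal of Rx1 is the sawtooth signal with $v=u_1$, beam $\mathbf w_1$ and path $\mathbf p_i=d_i\mathbf w_2$, where
$$d_i=\varepsilon_2\min\Big\{\rho,\frac i{J+1-i}\Big\},\qquad\rho=\min\{J,(\varepsilon_1\varepsilon_2)^{-1/2}\}.$$
By (4), it suffices to prove
$$\mathbb ED_1\ge x+b_2-\Delta_x,\qquad\mathbb EN_2\le x-\ell(x)+\Delta_x.\tag{12}$$
If $J=0$, the signal is $\mathbf w_1v$, and (12) follows from (2). So let $J\ge1$. Then $d_J=\rho\varepsilon_2$ and $\log J=\ell(x)+O(1)$.

*Interference at Rx2.* Put $\gamma=|\mathbf h_2^H\mathbf w_2|$, $\theta=1/\zeta_2$ and $\varphi=1+\theta/\varepsilon_2$. Then $|a|=\gamma\theta$ and $|z_i|=\gamma d_i$. Lemma 1(a) gives $\Pr(\theta\ge u\varepsilon_2)\le u^{-2}$, so $\mathbb E\log\varphi=O(1)$.

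Suppose that $d_i\le\theta$ and $d_i<d_J$. Then $\frac{J+1}{J+1-i}\le\varphi$. For $1\le m\le J-i$, we have $J+1-i-m\ge\frac{J+1-i}{m+1}$, and hence
$$d_{i+m}-d_{i+m-1}\le\frac{\varepsilon_2(J+1)}{(J+1-i-m)^2}\le\frac{(m+1)^2\varepsilon_2\varphi^2}J.$$
It follows that $\eta_i\le11\gamma\varepsilon_2\varphi^2/J$. For $i=0$, the same computation holds with 1 in place of $\varphi$. This also shows that the sawtooth signal has power $O(A^2)$.

Set $U=15(1+\gamma)\varepsilon_2\varphi^2$. If $\theta<d_J$, choose $i$ with $d_i\le\theta<d_{i+1}$. Then $\sigma_i\le4\gamma\varepsilon_2\varphi^2/J$, and Lemma 2(a) applies with $V=U/J$. Otherwise, it applies with $i=0$ and $V=U$. The second case has probability at most $\rho^{-2}\le J^{-2}+\varepsilon_1\varepsilon_2$. Therefore
$$\mathbb EN_2\le x-(1-\rho^{-2})\log J+O(1),$$
which is the second claim in (12).

*Signal at Rx1.* Put $e_i'=\sum_{m>i}(d_m-d_{m-1})2^{i-m}$. Then
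$$\eta_i/\sigma_i=e'_i/|\zeta_1-d_i|,\qquad\sum_ie_i'\le d_J.$$
If $\zeta_1\ge2d_J$, the sum in Lemma 2(b) is at most 1.

On $[0,2d_J]$, the variable $\zeta_1$ has density at most $4\varepsilon_1^2d_J$. This range therefore contributes to the expected sum at most
$$4\varepsilon_1^2d_J\sum_{i<J}2e_i'\Big(1+\ln\frac{2d_J}{e_i'}\Big)\lesssim\varepsilon_1^2d_J^2(1+\log J)\le\varepsilon_1\varepsilon_2(1+\log J).$$
Here we used the entropy bound for the $J$ numbers $e'_i/d_J$, whose sum is at most 1.

Finally, $|a|^2-|z_J|^2=|a|^2(1-d_J^2/\zeta_1^2)$ with $a\sim\mathcal{CN}(0,1)$. For $u\le\frac12$, Lemma 1(a) gives
$$\Pr\big(|1-d_J^2/\zeta_1^2|<u\big)\le3u\,\varepsilon_1^2d_J^2\le3u.$$
So $\mathbb E\log\big||a|^2-|z_J|^2\big|\ge-O(1)$. Lemma 2(b) now gives the first claim in (12). $\square$

### D. Proof of Lemma 4

The constants below do not depend on the weights, so by continuity we may assume $\mu_1,\mu_2>0$. All sums and products over $t$ range over $\mathcal T$.

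*Step 1: noise levels.* For Rx$k$ and use $t$, define the set of *levels*
$$X_{kt}=\{2^{i/\mu_k}-1:i=0,1,\dots\}\cap[0,L-b_{kt}].$$
For $x\in X_{kt}$, put $x^+=2^{1/\mu_k}(1+x)-1$. On $X_{1t}\times X_{2t}$, define
$$\Psi_t(x)=\sum_k\Big(\mu_k\big[\ell(x_k)+\max\{b_{kt}-x_j,-x_k\}\big]-\lambda_kx_k\Big).$$
Let $Z_t=\sum_x2^{\Psi_t(x)/4}$, and let $\pi_t=2^{\Psi_t/4}/Z_t$ be the associated probability distribution. We claim that
$$4\log Z_t\le\Phi_t+O(1).\tag{13}$$

In terms of the level indices $(i_1,i_2)$, the function $\Psi_t$ is the maximum of four functions of the form $\text{const}+\phi_1(i_1)+\phi_2(i_2)$. Here $\phi_k(i)=i-a_k2^{i/\mu_k}$ with $a_k\ge0$.

Each increment of $\phi_k$ is 1 minus a quantity that at least doubles with $i$. With at most two exceptions, the increments are thus at least $\frac12$ before the maximum and at most $-1$ after it. Summing geometric series gives $4\log Z_t\le\max\Psi_t+O(1)$.

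Next, suppose $x_2\ge x_1$; the other case is symmetric. Compare $x$ with the mode $x'=(0,x_2-x_1)$. Use $\ell(x_2)\le\ell(x_2-x_1)+\ell(x_1)$ and $\ell(x_1)\le x_1+1$. The $k$-th bracket in $\Psi_t(x)$ is then at most $G_k(x')+1$. Hence $\max\Psi_t\le\Phi_t+1$, which proves (13).

*Step 2: expanding the success probability.* Let $g_\nu$ be the $\mathcal{CN}(0,\nu)$ density. For $x\in X_{kt}$, put
$$\kappa_x=\begin{cases}g_{2^x}-g_{2^{x^+}}&\text{if }x^+\in X_{kt},\\ g_{2^x}&\text{otherwise.}\end{cases}$$
These kernels sum to the noise density $g_1$. Their Fourier transforms take values in $[0,1]$, and $|\kappa_x|\le2^{-x}$. For a sequence of levels $\mathbf x_k=(x_{kt})_t$, let $\kappa_{\mathbf x_k}$ be the product kernel on $\mathbb C^{\mathcal T}$.

Fix the channel of Rx$k$. For $m\in\mathcal W_k$, let $\mathcal D_k(m)$ be the decoding region of $m$ intersected with the ellipsoid
$$\sum_t\frac{|y_t|^2}{1+\|\mathbf h_{kt}\|^2}\le5nP.\tag{14}$$
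Set $\mathcal D_k(m)=\emptyset$ if the channel is outside $\mathcal H_k$.

On $\mathcal H_k$, we have $\prod_t(1+\|\mathbf h_{kt}\|^2)\le e^{2Mn}$. So these disjoint regions have total volume at most $2^{O(n)}P^{|\mathcal T|}$. By Cauchy–Schwarz, the output satisfies (14) whenever the noise energy is at most $2n$.

Let $\mathbf m_k(w)=(\mathbf h_{kt}^H\mathbf s_t(w))_t$ be the noiseless output. Define
$$\psi_k(w,\mathbf x_k)=\mathbb E\int_{\mathcal D_k(w_k)}\kappa_{\mathbf x_k}(\mathbf y-\mathbf m_k(w))\,d\mathbf y,$$
where the expectation is over the channel. By hypothesis 2, $\sum_{\mathbf x_k}\psi_k(w,\mathbf x_k)\ge\frac12$.

Let $\pi=\prod_t\pi_t$. For each $w$ and $k$, some $\mathbf x_k$ makes $\psi_k(w,\mathbf x_k)$ at least half the marginal $\pi$-probability of $\mathbf x_k$. Assign such a pair $(\mathbf x_1,\mathbf x_2)$ to each $w$. Some pair is assigned to at least a fraction $p=\pi(\mathbf x_1,\mathbf x_2)$ of the messages. Fix this pair, and let $\mathcal G$ be the set of these messages. Then
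$$|\mathcal G|\ge p|\mathcal G_0|,\qquad\psi_k(w,\mathbf x_k)\ge p/2\quad\text{for all }w\in\mathcal G,\ k=1,2.\tag{15}$$

*Step 3: packing.* Let $\mathcal A\subseteq\mathcal G$ consist of messages with distinct components $w_k$. Their decoding regions at Rx$k$ are disjoint, so (15) gives
$$\frac p2|\mathcal A|\le2^{O(n)}P^{|\mathcal T|}\prod_t2^{-x_{kt}}.$$
We can choose $\mathcal A$ with $|\mathcal G|\le|\mathcal W_j||\mathcal A|$. Hence
$$\log|\mathcal G_0|-\log|\mathcal W_j|\le\sum_t(L-x_{kt})+2\log\frac1p+O(n).\tag{16}$$

Now suppose in addition that $\|\mathbf s_t(w)-\mathbf s_t^0\|^2\le\rho_t$ for all $w\in\mathcal A$ and all $t$, for some center $\mathbf s^0$. Direct integration gives
$$\int_{\mathbb C}\sup_{|u|\le r}g_\nu(y-u)\,dy=1+r\sqrt{\pi/\nu}+r^2/\nu\le2(1+r^2/\nu).$$
Bound each kernel by its envelope over these shifts, with $r^2=\|\mathbf h_{kt}\|^2\rho_t$. Disjointness and (15) then give
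$$|\mathcal A|\le\frac{2^{O(n)}}p\prod_t\big(1+\rho_t2^{-x_{kt}}\big).\tag{17}$$

*Step 4: energy.* For $m\in\mathcal W_k$, put
$$f_m(\mathbf y)=\sum_{w\in\mathcal G:\,w_k=m}\kappa_{\mathbf x_k}(\mathbf y-\mathbf m_k(w)).$$
By (15), $p|\mathcal G|/2\le\mathbb E\sum_m\int_{\mathcal D_k(m)}f_m$. Apply Cauchy–Schwarz, the volume bound and hypothesis 1 to get
$$(p|\mathcal G|/2)^2\le2^{O(n)}P^{|\mathcal T|}\,2^{nc_k}\,\mathbb E_q\sum_m\|f_m\|_2^2,\tag{18}$$
where $\mathbb E_q$ is taken under the law $\prod_tq_{kt}$.

The Fourier transform of the kernel lies in $[0,1]$, so it dominates its own square. By Plancherel's theorem,
$$\sum_m\|f_m\|_2^2\le\sum_{w,w'\in\mathcal G:\,w_k=w_k'}\kappa_{\mathbf x_k}\big(\mathbf m_k(w)-\mathbf m_k(w')\big).\tag{19}$$

Fix $t$, and abbreviate $x=x_{kt}$, $\beta=\beta_{kt}$ and $b=b_{kt}$. For any vector $\mathbf d$,
$$\mathbb E_q\,g_\nu(\mathbf h^H\mathbf d)=\frac1{\pi(\nu+\mathbf d^H\boldsymbol\Sigma_{kt}\mathbf d)}.$$
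So $\mathbb E_q\kappa_x(\mathbf h^H\mathbf d)$ is positive and decreases with $\mathbf d^H\boldsymbol\Sigma_{kt}\mathbf d$. It is at most $K_t(\|\mathbf d\|^2)$, where
$$K_t(\rho)=\frac1{2^x+2^{-\beta}\rho}-\frac1{2^{x^+}+2^{-\beta}\rho},$$
and the second term is omitted at the last level.

Differences of codewords have energy at most $16nP$, so $\prod_t(1+\|\mathbf d_t\|^2/P)^2\le2^{O(n)}$. At this cost, we may replace $K_t$ by the decreasing function $\tilde K_t(\rho)=K_t(\rho)(1+\rho/P)^{-2}$. It satisfies
$$\tilde K_t(0)\le2^{-x},\qquad\int_0^\infty\tilde K_t\le2^{b+1}(1+x^+)=2^{b+1+1/\mu_k}(1+x).\tag{20}$$
To check the integral bound, consider three cases.

- If $x$ is not the last level, then $\beta=b$ and $\int K_t=2^b(x^+-x)\ln2$.
- If $x$ is the last level and $\beta\ge L$, the integral is at most $P=2^b$.
- If $x$ is the last level and $\beta<L$, split the integral at $2^b$ and $P$. This gives at most $2^b(2+\ln(P2^{-b}))$, and $L-b<x^+$.

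Fix $w$ in (19). The messages $w'$ paired with it have distinct components $w_j'$, so (17) applies to them at Rx$j$. Write $\tilde K_t(u)=\int_u^\infty(-\tilde K_t'(\rho))\,d\rho$, and integrate (17) against $\prod_t(-\tilde K_t'(\rho_t))$. We obtain
$$\sum_{w'}\prod_t\tilde K_t\big(\|\mathbf s_t(w)-\mathbf s_t(w')\|^2\big)\le\frac{2^{O(n)}}p\prod_t\Big(\tilde K_t(0)+2^{-x_{jt}}\int_0^\infty\tilde K_t\Big).$$
Combining this with (15) and (18)–(20) yields
$$\log|\mathcal G_0|\le\sum_t\Big[L+\ell(x_{kt})+\max\{b_{kt}-x_{jt},-x_{kt}\}+\frac1{\mu_k}\Big]+nc_k+4\log\frac1p+O(n).\tag{21}$$

*Step 5: conclusion.* Add (16) with weights $\lambda_k$ and (21) with weights $\mu_k$. The terms $1/\mu_k$ contribute $O(n)$. The left side of (7) is thus at most
$$\sum_t\big[L+\Psi_t(x_{1t},x_{2t})\big]+4\log\frac1p+n\sum_k\mu_kc_k+O(n).$$
By the definition of $\pi$, we have $\sum_t\Psi_t(x_{1t},x_{2t})+4\log\frac1p=4\sum_t\log Z_t$. Now (13) gives (7). $\square$

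### E. Proof of Proposition 1

*Converse.* Take codes whose error probability tends to zero. Each receiver's error probability depends only on its own channel law, so we may couple the two channels.

Given $F_t$, couple $\mathbf h_{1t}$ and $\mathbf h_{2t}$ maximally, independently across $t$ and of the messages. With probability $1-\omega_t$ they coincide, and we then give both receivers the same noise. Otherwise we put $t$ in $\mathcal T$. Given $t\in\mathcal T$, the channel $\mathbf h_{kt}$ has density at most $p_{kt}/\omega_t$.

We have $\mathbb E[\omega\log(1/\omega)]\le1$. Lemma 1(c) gives $\mathbb E\log^+(p_k/q_k)\le M\log e+1$, because the negative part of a log-likelihood ratio has mean at most 1. Fix $\epsilon>0$. By the law of large numbers, the following hold with probability tending to 1:

- $|\mathcal T|\le(\omega_B+\epsilon)n$.
- The channels on $\mathcal T$ satisfy the bounds in hypothesis 1 of Lemma 4, with $\beta_{kt}=\frac B{M-1}$ and $c_k=O(1)$.
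- Over the whole block, each receiver's channel and noise energies are at most $2Mn$ and $2n$.

Condition on all feedback, on $\mathcal T$, and on the common channels and outputs outside $\mathcal T$. Reveal these to both decoders. The conditional law of the channels and noises on $\mathcal T$ does not depend on the message.

Call a message pair *good* for this conditioning if its codeword has energy at most $4nP$ and hypothesis 2 holds for both receivers. By Markov's inequality, the energy condition has probability at least $\frac34$. So, for large $n$, the following all hold with probability at least $\frac12$:

- The transmitted pair is good.
- The bound on $|\mathcal T|$ holds.
- The outputs outside $\mathcal T$ lie in the ellipsoid (14), whose volume is at most $2^{O(n)}P^{n-|\mathcal T|}$.

Given the message, these outputs have density at most 1. Integrating over the ellipsoid, we find a value of the conditioning whose set $\mathcal G_0$ of good pairs satisfies
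$$\log|\mathcal G_0|\ge n(R_1+R_2)-(n-|\mathcal T|)L-O(n).$$
Apply Lemma 4 with $\mu_1=\mu_2=\frac12$, use (6), and let $\epsilon\to0$. This gives
$$R_1+R_2\le L+\omega_B\max\{b,\tfrac12(b+\ell(L-b))\}+O(1),$$
which implies the claimed upper bound.

*Achievability.* Lemma 3 with the mode $(0,0)$ gives $C_\Sigma\ge L+b-O(1)$. For the other term of the maximum, put
$$x=\tfrac12(L-b),\qquad A^2=2^{x+b},\qquad J=\lfloor x/4\rfloor.$$
We may assume $B\ge1$ and $J\ge1$, since otherwise the first bound suffices. Then $b=\frac B{M-1}$ and $A2^{-b/2}\ge J2^J$.

In each use, only the receiver with the smaller cell gets a private signal, with ties broken by a fair coin. To describe the scheme, call it Rx1. Then $\Pr(\mathbf h_2\notin\mathcal S_1\mid F)=\omega$. Below, $\mathcal O$ denotes any random term with $\mathbb E|\mathcal O|=O(1)$.

Put $\chi=\sin\angle(\hat{\mathbf h}_1,\hat{\mathbf h}_2)$ and $\varrho=\max\{\varrho_1,\varrho_2,2^{-\frac B{2(M-1)}}\}$. Call the state *separated* if $\varrho\le\chi/4$. The cells are then disjoint.

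Before the relabeling, each $\hat{\mathbf h}_j$ is isotropic and independent of $\varrho_j$ and of all the data of Rx$k$. Moreover, $\Pr(\chi\le u)=u^{2(M-1)}$. So Lemma 1(b) gives
$$\Pr(\text{not separated}\mid\text{channel and codebook of Rx}k)\lesssim\varrho_k^{2(M-1)}+2^{-B}.\tag{22}$$
In particular, $1-\omega_B\lesssim2^{-B}$; this argument is valid for every $B$. Also, $\log\chi$ and $\log(2^b\varrho^2)$ are $\mathcal O$.

*Separated states.* Let $\mathbf w_k$ be a unit vector in the span of $\hat{\mathbf h}_1,\hat{\mathbf h}_2$ that is orthogonal to $\hat{\mathbf h}_j$. Then
$$|\mathbf h_k^H\mathbf w_j|\le\varrho\|\mathbf h_k\|,\qquad|\mathbf h_k^H\mathbf w_k|\ge\tfrac12\chi\|\mathbf h_k\|.$$
Use the beam $\mathbf w_1$ and the path $\mathbf p_i=\frac{2\varrho i}{\chi J}\mathbf w_2$.

At Rx1, $|z_i|\le|a|/4$ and $\sum_i\eta_i\le|a|/4$. So Lemma 2(b) gives $D_1\ge x+b-\mathcal O$.

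At Rx2, $|z_i|$ rises from 0 to at least $|a|$, in steps of at most $2\varrho\|\mathbf h_2\|/(\chi J)$. So Lemma 2(a) applies with $U=5(1+\|\mathbf h_2\|)\varrho/\chi$ and $V=U/J$. It gives $N_2\le x-\log J+\mathcal O$.

*Other states.* Use the beam $\hat{\mathbf h}_1$, and put $K=\lfloor J2^{-B-1}\rfloor$. For each other codeword $\mathbf v$ of Rx1 in turn, let the path go from $\mathbf 0$ to $\mathbf v$ and back in $2K$ equal steps. The path has at most $J$ steps, and it is empty if $K=0$.

Suppose that $\mathbf h_2\notin\mathcal S_1$. Then some $\mathbf v$ has $|\mathbf h_2^H\mathbf v|\ge|\mathbf h_2^H\hat{\mathbf h}_1|$. For $K\ge1$, Lemma 2(a) therefore applies at Rx2 with $U=3(1+\|\mathbf h_2\|)$ and $V=U/K$. In every case it applies with $V=U$. Hence
$$N_2\le x+2B-\mathbf 1\{\mathbf h_2\notin\mathcal S_1\}\log J+\mathcal O.$$

At Rx1, put $\vartheta_{\mathbf v}=|\mathbf h_1^H\mathbf v|/|\mathbf h_1^H\hat{\mathbf h}_1|$, which is less than 1 almost surely. We have $\eta_i\le|a|/K$. At the path point $\frac mK\mathbf v$, we have $\sigma_i=|a|(1-\vartheta_{\mathbf v}m/K)$. Comparing the sum in Lemma 2(b) with an integral gives
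$$D_1\ge x+b-C\,\Xi-\mathcal O,\qquad\Xi=\sum_{\mathbf v\ne\hat{\mathbf h}_1}\Big(1+\ln\frac1{1-\vartheta_{\mathbf v}}\Big).$$
Here $\log|a|$ is $\mathcal O$, because $|a|$ lies between $\|\mathbf h_1\|$ and the gain of the first codeword.

Consider $\Xi$ for either receiver before the relabeling. Given the channel and the best codeword, each other squared gain has a nonincreasing density below the maximum. So $\vartheta_{\mathbf v}^2$ is stochastically smaller than a uniform variable on $[0,1]$, and $(\mathbb E\,\Xi^2)^{1/2}\lesssim2^B$. By (22), Lemma 1(b) and Cauchy–Schwarz,
$$\mathbb E\big[(B+\Xi)\mathbf 1\{\text{not separated}\}\big]=O(1).$$

*Rates.* Averaging over all states, the entropy at the served receiver has mean at least $x+b-O(1)$. The interference-plus-noise entropy at the other receiver has mean at most $x-\omega_B\log J+O(1)$.

The two receivers play symmetric roles. Hence (4) gives, for $k=1,2$,
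$$I(c,u_k;y_k)\ge L-\tfrac12(x-\omega_B\log J)-O(1),\qquad I(u_k;y_k\mid c)\ge\tfrac12(x+b)-O(1).$$
Both sum constraints in (3) are thus at least $L+\frac12(b+\omega_B\ell(L-b))-O(1)$. The individual constraints add up to at least $L+\frac12(b+L)-O(1)$, which is no smaller up to a constant. $\square$

### F. Proof of Proposition 2

For (b), select the modes by common randomness and treat one period as a single symbol. Then average Lemma 3 in (3).

For (a), take $\mathcal T=\{1,\dots,n\}$ and the densities $q_{kt}$ of Lemma 1(c). By the law of large numbers, the bounds in hypothesis 1 of Lemma 4 hold with probability tending to 1, with $c_k=M\log e+1$. As in Appendix E, for large $n$ some value of the feedback makes at least half of all message pairs good. Lemma 4 then gives, for all weights,
$$\sum_k\lambda_kR_k+(\mu_1+\mu_2)(R_1+R_2)\le L+\frac1T\sum_{t=1}^T\Phi_t+O(1).$$
The possible vectors $(-\langle x_1\rangle,-\langle x_2\rangle,\langle G_1\rangle,\langle G_2\rangle)$ form a compact convex set. The average of $\Phi_t$ is its support function at the given weights. By the minimax theorem, one point of this set satisfies all four inequalities (10) up to $O(1)$. $\square$

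### G. Proof of Proposition 3

Condition on the common randomness. The probability that Rx$k$ sends a feedback message of probability less than $2^{-n(B+1)}$ is at most $2^{-n}$. For any other message, the conditional density of its channel sequence is at most $2^{n(B+1)}\prod_tp_0$.

Hence Lemma 4 applies as in Appendix F, with $\boldsymbol\Sigma_{kt}=\mathbf I$, $\beta_{kt}=0$ and $c_k=B+1$. For $\mu_1=\mu_2=\frac12$, we have $\Phi_t=\frac12\ell(L)$. This proves the upper bound.

For the lower bound, use only two antennas and alternate the RVQ rates $(2B,0)$ and $(0,2B)$. Apply Corollary 2 with $M=2$, $b_\beta=2B$ and $b_\alpha=0$. For the last claim, rounding $2B$ down to an integer costs only a constant. $\square$

## References

[1] C. Hao, Y. Wu and B. Clerckx, "Rate analysis of two-receiver MISO broadcast channel with finite rate feedback: A rate-splitting approach," *IEEE Trans. Commun.*, 2015; arXiv:1506.09023.

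[2] N. Jindal, "MIMO broadcast channels with finite-rate feedback," *IEEE Trans. Inf. Theory*, vol. 52, no. 11, 2006.

[3] S. Yang, M. Kobayashi, D. Gesbert and X. Yi, "Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT," *IEEE Trans. Inf. Theory*, vol. 59, no. 1, 2013.

[4] R. Tandon, S. A. Jafar, S. Shamai and H. V. Poor, "On the synergistic benefits of alternating CSIT for the MISO BC," arXiv:1208.5071.

[5] J. Chen and P. Elia, "Optimal DoF region of the two-user MISO-BC with general alternating CSIT," arXiv:1303.4352.

[6] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT," arXiv:1403.1541.

[7] E. Piovano and B. Clerckx, "Optimal DoF region of the K-user MISO BC with partial CSIT," *IEEE Commun. Lett.*, vol. 21, no. 11, 2017.

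[8] H. Joudeh and B. Clerckx, "On the separability of parallel MISO broadcast channels under partial CSIT: A degrees of freedom region perspective," arXiv:1905.01283.

[9] Z. Li, S. Yang and S. Shamai, "On linearly precoded rate splitting for Gaussian MIMO broadcast channels," arXiv:1808.01810.

[10] C. J. Bishop, "Another Besicovitch–Kakeya set," note, Stony Brook University.

[11] U. Keich, "On $L^p$ bounds for Kakeya's maximal function and the Minkowski dimension in $\mathbb R^2$," *Bull. London Math. Soc.*, vol. 31, 1999.

[12] R. Kaufman, "On Hausdorff dimension of projections," *Mathematika*, vol. 15, 1968.

[13] B. Hajek and M. Pursley, "Evaluation of an achievable rate region for the broadcast channel," *IEEE Trans. Inf. Theory*, vol. 25, no. 1, 1979.

[14] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.
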